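# The thin set, free set and rainbow Ramsey hierarchies are strict

Claude

*Autonomous unpublished manuscript*

**Abstract.** Patey proved that the thin set theorem for pairs becomes strictly weaker with each added color. We construct ω-models in which we determine exactly which thin set and free set theorems hold, in all arities at once. It follows that $\mathsf{TS}^n_{k+1}$ does not imply $\mathsf{TS}^n_k$ for every $n\ge2$ and every $k$ above an explicit bound. It also follows that the thin set, free set and rainbow Ramsey hierarchies are strictly increasing in the arity, and that $\mathsf{TS}^2_3$ does not imply the Erdős–Moser theorem.

## 1. Introduction

We consider the following principles over $\mathsf{RCA}_0$.

- $\mathsf{TS}^n_k$, for $2\le k\le\omega$: every $f:[\omega]^n\to k$ omits a color on $[H]^n$ for some infinite $H$. Its restriction to *stable* $f$, meaning that $\lim_z f(\sigma\cup\{z\})$ exists for each $\sigma\in[\omega]^{n-1}$, is $\mathsf{STS}^n_k$. We omit the subscript when $k=\omega$.
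- $\mathsf{RT}^n_{<\infty,\ell}$: every finite coloring of $[\omega]^n$ takes at most $\ell$ values on $[H]^n$ for some infinite $H$. This implies $\mathsf{TS}^n_k$ for all $k>\ell$.
- $\mathsf{FS}^n$: for every $f:[\omega]^n\to\omega$ there is an infinite $H$ with $f(\sigma)\notin H\setminus\sigma$ for all $\sigma\in[H]^n$. We write $\mathsf{FS}$ for $\forall n\,\mathsf{FS}^n$.
- $\mathsf{RRT}^n_k$: every coloring of $[\omega]^n$ that uses each color at most $k$ times is injective on $[H]^n$ for some infinite $H$.
- $\mathsf{EM}$: every infinite tournament has an infinite transitive subtournament. Its restriction to stable tournaments is $\mathsf{SEM}$.
- $\mathsf{COH}$: every sequence of sets has a *cohesive* set, that is, an infinite set almost contained in or almost disjoint from each of them.

### Previous results

**Colors.** Patey [11] proved that $\mathsf{WKL}_0+\mathsf{COH}+\mathsf{EM}+\mathsf{FS}+\mathsf{TS}^2_{k+1}$ does not imply $\mathsf{STS}^2_k$. For $n\ge3$ he showed that $\mathsf{TS}^n_\ell$ does not imply $\mathsf{TS}^n_k$ when $\ell$ is sufficiently large in terms of $k$. For $\ell=k+1$ he obtained only a separation under computable reducibility. Improving a result of Wang [14], Cholak and Patey [4] showed that for $n\geq3$ the principle $\mathsf{TS}^n_k$ implies $\mathsf{ACA}_0$ exactly when $k$ is at most the Catalan number $C_{n-1}$. This separates one pair of consecutive values of $k$ in each such arity.

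**Arity.** The principles $\mathsf{TS}^n$, $\mathsf{FS}^n$ and $\mathsf{RRT}^n_2$ do not imply their versions of arity $n+1$ when $n\le2$, by [2, 3, 5]. Wang [15] proved that $\mathsf{RRT}^3_2$ does not imply $\mathsf{RRT}^4_2$. Whether the hierarchies are strict is asked in [12, Question 5.2] and [9, Question 1.4]. To my knowledge, it was not even known that they do not collapse. Miyata and Yokoyama [8] recently proved that $\mathsf{RT}^n_{<\infty,\ell}$ implies $\mathsf B\Sigma^0_{n+1}$, and left the matching upper bounds open for $n\ge3$.

**Erdős–Moser.** Patey [11, §5] asked whether any of $\mathsf{FS}^2$, $\mathsf{TS}^2$ and $\mathsf{TS}^2_3$ implies $\mathsf{EM}$. Liu and Patey [7] proved that $\mathsf{WKL}_0+\mathsf{COH}+\mathsf{FS}+\mathsf{TS}^2_4$ does not imply $\mathsf{SEM}$. Their model does not satisfy $\mathsf{TS}^2_3$.

### New results

Let $\mathbf q=(q_t)_{t\ge2}$ be a computable sequence in $\{1,2,\dots\}\cup\{\omega\}$. Using cardinal arithmetic, put

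$$
N_p=\prod_{t=2}^{p}q_t^{\binom pt},\qquad w_1=1,\qquad
w_t=\sum_{p=2}^{t}N_p\sum_{t_1+\dots+t_p=t}w_{t_1}\cdots w_{t_p}\quad(t\ge2). \tag{1}
$$

In such sums the $t_i$ are positive integers.

**Theorem 1.** *For every such $\mathbf q$ there is an ω-model of $\mathsf{WKL}_0+\mathsf{COH}$ with the following properties for all $t\ge1$.*

1. *If $w_t<\omega$, then $\mathsf{RT}^t_{<\infty,w_t}$, $\mathsf{FS}^t$ and $\forall k\,\mathsf{RRT}^{t+1}_k$ hold.*
2. *If $2\le k\le w_t$, then $\mathsf{STS}^t_k$ fails.*
3. *If $w_t=\omega$, then $\mathsf{STS}^t$, $\mathsf{FS}^t$ and $\mathsf{RRT}^{t+1}_2$ fail.*

*In particular, $\mathsf{TS}^t_k$ holds in the model if and only if $k>w_t$.*

Let $S_t$ be the value of $w_t$ when $\mathbf q$ is constantly $1$. These are the little Schröder numbers: $S_1,S_2,\ldots=1,1,3,11,45,\ldots$.

**Corollary 2.** *For $n\ge2$ and finite $k\ge\max(2,S_n)$,*
$$\mathsf{WKL}_0+\mathsf{COH}+\mathsf{FS}+\mathsf{TS}^n_{k+1}\nvdash\mathsf{STS}^n_k .$$
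*For $n\ge3$, Ramsey's theorem for pairs may be added on the left.*

Together with [4], which gives the case $k=2$, this shows that $\mathsf{TS}^3_{k+1}\nvdash\mathsf{TS}^3_k$ for every finite $k\ge2$.

**Corollary 3.** *For $n\ge1$, the theory*
$$\mathsf{WKL}_0+\mathsf{COH}+\mathsf{RT}^n_{<\infty,S_n}+\mathsf{FS}^n+\mathsf{RRT}^{n+1}_2$$
*proves none of $\mathsf{STS}^{n+1}$, $\mathsf{FS}^{n+1}$ and $\mathsf{RRT}^{n+2}_2$. Hence the thin set, free set and rainbow Ramsey hierarchies are strict, even over ω-models.*

**Corollary 4.** $\mathsf{WKL}_0+\mathsf{COH}+\mathsf{FS}+\mathsf{TS}^2_3\nvdash\mathsf{SEM}$.

### Method

The approach to strictness proposed in [9, 12] is to construct low$_n$ solutions. We do not control any iterated jump. Instead we preserve a property of growth rates: for every function in the model, one fixed computable structure displays every finite colored hypergraph on intervals that are long relative to that function. The structural Ramsey theorem is what allows this property to be preserved.

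Several ingredients come from earlier work. Alternating between computable instances of arity $m+1$ and arbitrary instances of arity $m$ is from [3, 14]. Building thin sets out of finite blocks is from [14]. Counting types that arise from a monotone approximation is in the spirit of [4]. The 2-hyperimmunity of [7] is a two-step relative of our property.

We use two external results.

- **The hyperimmune-free basis theorem** [6]. Every infinite $Z$-computable binary tree has a path $P$ such that each total $Z\oplus P$-computable function is bounded everywhere by a $Z$-computable function.
- **The Abramson–Harrington and Nešetřil–Rödl theorem** [1, 10]. Fix finitely many arities and a finite set of colors for each. Consider finite linear orders whose subsets of these arities are colored. For any two such structures $A,B$ and any finite $K$, there is such a structure $C$ with this property: every $K$-coloring of the copies of $A$ in $C$ is constant on the copies lying inside some copy of $B$.

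For sets of integers, $E<F$ means that every element of $E$ is below every element of $F$.

## 2. Patterns and good sets

Fix $\mathbf q$. A *pattern* is a nonempty finite linear order $B$ with a coloring $[B]^t\to q_t$ for each $t\ge2$. Nonempty subsets of a pattern carry the induced pattern. Up to isomorphism there are $N_p$ patterns with $p$ points. In particular, there is only one with a single point.

**Lemma 5.** *For every pattern $B$ and finite $K$ there is a pattern $C$ such that, for every $K$-coloring of the nonempty subsets of $C$, there is a copy of $B$ within which the color of a subset depends only on its isomorphism type.*

*Proof.* Apply the structural Ramsey theorem with the arities and colors occurring in $B$, successively for each subpattern $A$ of $B$. In the resulting structure, give the subsets of all other arities the color $0$. ∎

Define
$$L_t=\sum_{p=1}^{t}N_{p+1}\sum_{t_1+\dots+t_p=t}w_{t_1}\cdots w_{t_p}. \tag{2}$$
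Separating off the last part of each composition in (1) gives
$$w_{d+1}=\sum_{t=1}^{d}L_t\,w_{d+1-t}\qquad(d\ge1). \tag{3}$$
In particular, the sequence $(w_t)$ is nondecreasing.

### The computable structure

Effectively list all pairs $(A_e,\eta_e)$, where $A_e$ is a pattern on a set $\{0,\dots,r_e\}$ with $r_e\ge1$, and $\eta_e$ is a partial computable function. We define uniformly computable sequences $\alpha_s\in\omega^\omega$, starting with $\alpha_0=0^\omega$.

At stage $s$, let $a(e,s)$ be the least $a\le s$ such that $\alpha_a$ and $\alpha_s$ agree on their first $e+1$ digits. Call $e<s$ *ready* if $\alpha_s(e)<r_e$ and $\eta_e(a(e,s))$ halts within $s$ steps with value at most $s$. Let $e$ be the least ready number, or let $e=s$ if there is none. We say that $e$ *acts*, and put
$$\alpha_{s+1}=(\alpha_s{\upharpoonright}e)^\frown(\alpha_s(e)+1)^\frown0^\omega .$$

By induction, $\alpha_s(e)=0$ for $e\ge s$, and $\alpha_s(e)\le r_e$ for all $e$. The $\alpha_s$ are strictly increasing in the lexicographic order. So for each string $\nu$, the set
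$$I_\nu=\{s:\nu\text{ is a prefix of }\alpha_s\}$$
is an interval. Each $e$ acts finitely often: once all smaller numbers have stopped acting, digit $e$ increases with each action of $e$ and is never reset. Hence $\alpha_s$ converges pointwise to some $\alpha_\infty$, which is lexicographically strictly above every $\alpha_s$.

Let $B$ be a pattern with $r\ge2$ points. A sequence $J_1<\dots<J_r$ of nonempty finite intervals is a *$B$-fan* if there are a string $\nu$ and a copy $\{i_1<\dots<i_r\}$ of $B$ in $A_{|\nu|}$ such that $J_k\subseteq I_{\nu^\frown i_k}$ for all $k$.

Being a $B$-fan is decidable, since $\nu$ must be the longest common prefix of $\alpha_{\min J_1}$ and $\alpha_{\min J_2}$. Shrinking the intervals preserves the property. A subsequence of length at least two is a fan for the corresponding subpattern.

**Definition.** A partial function $h$ *fits* $B$ if there are $a_1<\dots<a_r$ in its domain such that the intervals $[a_k,\max(a_k,h(a_k))]$ form a $B$-fan. A set $Z$ is *good* if every total $Z$-computable function fits every pattern with at least two points.

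Goodness is closed downward under Turing reducibility. If $h\le h'$ are total and $h'$ fits $B$, then $h$ fits $B$.

**Lemma 6.** *The empty set is good.*

*Proof.* Let $h$ be total computable and let $B$ be a pattern with at least two points. Choose $e$ such that $\eta_e=h$ and $\{1,\dots,r_e-1\}$ is a copy of $B$ in $A_e$. Let $\nu=\alpha_\infty{\upharpoonright}e$, so that $I_\nu=[s_0,\infty)$ for some $s_0$. Then $\alpha_{s_0}(e)=0$, and no number below $e$ acts from stage $s_0$ on.

Digit $e$ cannot stay forever at a value below $r_e$, since then $a(e,s)$ would be eventually constant and $e$ would become ready and act. So for $0<i<r_e$, the set $I_{\nu^\frown i}$ is a nonempty finite interval $[a,s]$, and $e$ acts at stage $s$. Since $\alpha_s(e)>0$, we have $e<s$, so $e$ was ready. Thus $h(a)\le s$. These intervals show that $h$ fits $B$. ∎

### Unavoidable colors

We define *types* recursively. There is one type of size $1$. A type of size $t\ge2$ is a tuple $(B;T_1,\dots,T_p)$, where $p\ge2$, $B$ is a pattern on $\{1,\dots,p\}$, and the $T_k$ are types whose sizes sum to $t$. By (1), the types of size $t$ form a decidable set of cardinality $w_t$.

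Each nonempty finite $\sigma\subseteq\omega$ has a type $\operatorname{tp}(\sigma)$ of size $|\sigma|$, as follows. If $|\sigma|\ge2$, let $\nu$ be the longest common prefix of the $\alpha_x$ for $x\in\sigma$. Let $i_1<\dots<i_p$ be the values of $\alpha_x(|\nu|)$ for $x\in\sigma$, and let $B$ be the pattern they induce in $A_{|\nu|}$. Put
$$\operatorname{tp}(\sigma)=\bigl(B;\operatorname{tp}(\sigma\cap I_{\nu^\frown i_1}),\dots,\operatorname{tp}(\sigma\cap I_{\nu^\frown i_p})\bigr).$$

The map $\operatorname{tp}$ is computable. It is also stable. Indeed, choose $u$ so that $\alpha_\infty$ and the $\alpha_x$, for $x\in\sigma$, have distinct prefixes of length $u$. Then $\operatorname{tp}(\sigma\cup\{z\})$ is the same for all $z$ with $\alpha_z{\upharpoonright}u=\alpha_\infty{\upharpoonright}u$.

**Lemma 7.** *Every infinite good set $H$ has subsets of every type.*

*Proof.* We use induction on the size of the type, for all $H$ at once. Size $1$ is trivial. Given $(B;T_1,\dots,T_p)$, let $h(a)$ be the least $b\ge a$ such that $H\cap[a,b]$ has subsets of all the types $T_1,\dots,T_p$. By the induction hypothesis applied to tails of $H$, the $H$-computable function $h$ is total. So there is a $B$-fan of intervals $[a_k,h(a_k)]$. Choose $\sigma_k\subseteq H\cap[a_k,h(a_k)]$ of type $T_k$. Then $\bigcup_k\sigma_k$ has the required type. ∎

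## 3. The preservation scheme

A problem *preserves goodness* if, for every good $Z$, every $Z$-computable instance has a solution $H$ with $Z\oplus H$ good. Suppose that countably many problems preserve goodness. By adding solutions one at a time, we can place any good set in a countable Turing ideal of good sets that contains a solution to each of its instances of these problems.

We use the following convention when an oracle $Z$ is fixed. For a Turing functional $\Phi$ and a finite set $F$, write $\Phi^F(a)=y$ if $F\neq\emptyset$, both $a$ and $y$ are at most $\max F$, and $\Phi^{Z\oplus F}(a)$ halts with output $y$ within $\max F$ steps without querying $F$ above $\max F$. Then $\Phi^F$ is a finite function whose table is uniformly $Z$-computable. Its values persist under end-extensions of $F$. For infinite $G$, the function $\Phi^{Z\oplus G}$ is the union of the $\Phi^F$ over the finite initial segments $F$ of $G$.

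**Lemma 8.** *Weak König's lemma and $\mathsf{COH}$ preserve goodness.*

*Proof.* The first assertion follows from the hyperimmune-free basis theorem and the monotonicity of fitting.

For $\mathsf{COH}$, fix a good $Z$ and use Mathias conditions $(F,X)$, where $F$ is finite, $F<X$, and $X\le_TZ$ is infinite. A sufficiently generic $G$ is infinite and is cohesive for any given $Z$-computable sequence. Consider a condition $(F,X)$, a functional $\Phi$, and a pattern $B$ with at least two points.

Suppose there are an input $a$ and a finite extension $F'$ of $F$ by elements of $X$ such that no further finite end-extension by elements of $X$ makes $\Phi$ converge on $a$. Then we can force $\Phi^{Z\oplus G}$ to be partial.

Otherwise $Z$ computes a chain $F\subseteq F_0\subseteq F_1\subseteq\cdots$ of end-extensions by elements of $X$ with $\Phi^{F_a}(a){\downarrow}$. The total $Z$-computable function $a\mapsto\Phi^{F_a}(a)$ fits $B$, so some $\Phi^{F_a}$ fits $B$. Extending the stem to $F_a$ forces $\Phi^{Z\oplus G}$ to fit $B$.

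Hence $Z\oplus G$ is good for sufficiently generic $G$. ∎

A *set mapping* is a map $\phi$ from a family of finite sets to $[\omega]^{\le K}$, for some finite $K$ called its *bound*. We identify $\phi$ with the relation "$y\in\phi(\sigma)$". Thus $\phi$ is $Z$-computable when this relation is. A set $H$ is *$\phi$-free* if $\phi(\sigma)\cap H\subseteq\sigma$ for every $\sigma\subseteq H$ in the domain of $\phi$.

We prove two statements by a joint induction. The first concerns computable instances and is considered only when $w_t<\omega$. The second concerns arbitrary instances.

> **Comp$(t)$.** The following two problems preserve goodness.
>
> (i) Given an infinite $X$ and a finite coloring of $[X]^t$, find an infinite $H\subseteq X$ with at most $w_t$ colors on $[H]^t$.
>
> (ii) Given an infinite $X$ and a set mapping on $[X]^t$, find an infinite free $H\subseteq X$.

> **Arb$(m)$.** Let $Z$ be good and let $X\le_TZ$ be infinite.
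>
> (i) If $w_{m+1}<\omega$, then for every finite coloring $g$ of $[X]^m$ there is an infinite $G\subseteq X$ with $|g([G]^m)|\le w_{m+1}$ and $Z\oplus G$ good.
>
> (ii) Let $\psi$ be any set mapping on $[X]^m$. Assume that $w_{m+1}<\omega$, or that $\psi(\sigma)>\{\min\sigma\}$ for all $\sigma$. Then there is an infinite $\psi$-free $G\subseteq X$ with $Z\oplus G$ good.

Arb$(0)$ is trivial: take $G=X$ in (i) and $G=X\setminus\psi(\emptyset)$ in (ii).

**Lemma 9.** *Assume* Arb$(m)$. *If $w_{m+1}<\omega$, then* Comp$(m+1)$ *holds. If $m\ge1$, then $\mathsf{RRT}^{m+1}_k$ preserves goodness for every finite $k$, whether or not $w_{m+1}$ is finite.*

*Proof.* Let $Z$ be good, and consider a $Z$-computable instance on $[X]^{m+1}$. Write $\sigma z$ for $\sigma\cup\{z\}$ when $z$ is above $\sigma$. By Lemma 8, choose an infinite $Y\subseteq X$ with $Z\oplus Y$ good such that each relation mentioned below has an eventually constant truth value as $z\to\infty$ in $Y$. "Eventually" refers to this limit. In each case we apply Arb$(m)$ over $Z\oplus Y$ to get an infinite $G\subseteq Y$ with $Z\oplus Y\oplus G$ good.

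*A finite coloring $c$.* Use the relations $c(\sigma z)=i$, and let $g(\sigma)$ be the eventual value of $c(\sigma z)$. Take $G$ such that $P=g([G]^m)$ has at most $w_{m+1}$ elements. A finite subset of $G$ whose $c$-colors lie in $P$ keeps this property when any sufficiently large $z\in G$ is added.

*A set mapping $\phi$.* Use the relations $y\in\phi(\sigma z)$, and put
$$\psi(\sigma)=\{y:y\in\phi(\sigma z)\text{ eventually}\}.$$
This has the same bound as $\phi$. Take $G$ to be $\psi$-free, and let $F\subseteq G$ be finite and $\phi$-free. Every large $z\in G$ lies outside $\phi(\rho)$ for all $\rho\in[F]^{m+1}$. It also satisfies $y\notin\phi(\sigma z)$ for all $\sigma\in[F]^m$ and $y\in F\setminus\sigma$. So $F\cup\{z\}$ is $\phi$-free.

*A coloring $c$ using each color at most $k$ times.* Use the relations $c(\sigma z)=c(\tau z)$, and write $\sigma\sim\tau$ if this holds eventually. The classes of $\sim$ have size at most $k$. Put
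$$\psi(\sigma)=\{y>\min\sigma: y\in\tau\text{ for some }\tau\sim\sigma\}.$$
By the second alternative in Arb$(m)$(ii), take $G$ to be $\psi$-free.

No distinct $\sigma,\tau\in[G]^m$ are equivalent. Otherwise, by symmetry, suppose $\min(\sigma\triangle\tau)\in\sigma$. Then any $y\in\tau\setminus\sigma$ belongs to $\psi(\sigma)$, contradicting freeness. Now let $F\subseteq G$ be finite with $c$ injective on $[F]^{m+1}$. For large $z\in G$, the colors $c(\sigma z)$ with $\sigma\in[F]^m$ are pairwise distinct. They also avoid $c([F]^{m+1})$, since each color is used finitely often. So $c$ is injective on $[F\cup\{z\}]^{m+1}$.

In all three cases the required property of finite sets is $Z$-decidable. A greedy search therefore gives an infinite $Z\oplus G$-computable solution. ∎

The main step is the following.

**Proposition 10.** *Let $m\ge1$ and $w_m<\omega$. If* Comp$(t)$ *holds for $1\le t\le m$, then* Arb$(m)$ *holds.*

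We prove it in the next two sections, where $m$ is fixed and $w_m<\omega$.

## 4. A finite selection lemma

A *$K$-constraint* on a set $D\subseteq\omega$, for finite $K\ge1$, is a pair $(\chi,\phi)$ with
$$\chi:[D]^{\le m}\to K,\qquad \phi:[D]^{\le m}\to[D]^{\le K}.$$
For this constraint, a set $U\subseteq D$ is

- *narrow* if it is $\phi$-free and $|\chi([U]^t)|\le w_t$ for $1\le t\le m$;
- *admissible* if it is $\phi$-free and $|\chi([U]^t)|\le L_t$ for $1\le t\le m$.

If $L_m=\omega$, the bound for $t=m$ in the second definition is vacuous. To *restrict* a constraint to $D'\subseteq D$, restrict both maps and intersect the values of $\phi$ with $D'$. This does not change which subsets of $D'$ are narrow or admissible.

**Lemma 11.** *For all finite $K,R\ge1$ there is a computable function $M$ with the following property. Let $D\subseteq\omega$ and $[a_1,b_1]<\dots<[a_R,b_R]$. Put*
$$D_i=D\cap[0,a_i),\qquad Y_i=D\cap[a_i,b_i].$$
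*For each $i$, let $(\chi_i,\phi_i)$ be a $K$-constraint on $D_i$. Let $\mathcal F_i$ be a family of subsets of $Y_i$ that contains a narrow set for every $M(a_i)$-constraint on $Y_i$.*

*Then there are $V_i\in\mathcal F_i$ such that, for each $l\le R$:*

*(a) $V_1\cup\dots\cup V_{l-1}$ is $\phi_l$-free.*

*(b) If $i_1<\dots<i_p<l$, and $t_1,\dots,t_p$ are positive with sum at most $m$, then $\chi_l$ takes at most $w_{t_1}\cdots w_{t_p}$ values on the sets $\tau_1\cup\dots\cup\tau_p$ with $\tau_k\in[V_{i_k}]^{t_k}$.*

*Proof.* Put $w_0=1$ and $W=2+w_1+\dots+w_m$, and let
$$M(a)=2^{\,2^a(KR(m+1)^R+a)}+2^aKW^R .$$
Extend $\chi_l$ and $\phi_l$ to subsets of $D_l$ of size greater than $m$ by the values $0$ and $\emptyset$.

We choose $V_R,V_{R-1},\dots,V_1$ in this order. Suppose $V_i,\dots,V_R$ have been chosen. For $\sigma\subseteq D_i$, $i\le l\le R$ and $\vec t=(t_i,\dots,t_{l-1})\in\{0,\dots,m\}^{l-i}$, define
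$$\Gamma_i^{l,\vec t}(\sigma)=\{\chi_l(\sigma\cup\tau_i\cup\dots\cup\tau_{l-1}):\tau_k\in[V_k]^{t_k}\text{ for }i\le k<l\},$$
$$\Delta_i(\sigma)=D_i\cap\bigcup\{\phi_l(\sigma\cup\pi): i\le l\le R,\ \pi\subseteq V_i\cup\dots\cup V_{l-1}\}.$$
We maintain the bounds
$$|\Gamma_i^{l,\vec t}(\sigma)|\le w_{t_i}\cdots w_{t_{l-1}},\qquad|\Delta_i(\sigma)|\le KW^{R-i}. \tag{4}$$
The first bound is trivial when $l=i$. Take any $V_R\in\mathcal F_R$. Then (4) holds for $i=R$.

Let $i<R$, and assume (4) for $i+1$. We define a constraint on $Y_i$. The color of $\tau\in[Y_i]^{\le m}$ is the table of all the sets
$$\Gamma_{i+1}^{l,\vec t}(\sigma\cup\tau)\quad\text{and}\quad\Delta_{i+1}(\sigma\cup\tau)\cap D_i,$$
indexed by $\sigma\subseteq D_i$, $l>i$ and $\vec t$. The set mapping is
$$\tau\longmapsto Y_i\cap\bigcup_{\sigma\subseteq D_i}\Delta_{i+1}(\sigma\cup\tau). \tag{5}$$
The first summand of $M(a_i)$ bounds the number of tables. The second bounds the size of the sets in (5). So we may choose $V_i\in\mathcal F_i$ narrow for this constraint.

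For $l>i$ we have
$$\Gamma_i^{l,(t_i,\vec t)}(\sigma)=\bigcup_{\tau\in[V_i]^{t_i}}\Gamma_{i+1}^{l,\vec t}(\sigma\cup\tau).$$
By narrowness, this union has at most $w_{t_i}$ distinct terms. Similarly,
$$\Delta_i(\sigma)=\phi_i(\sigma)\cup\bigcup_{\tau\in[V_i]^{\le m}}\bigl(\Delta_{i+1}(\sigma\cup\tau)\cap D_i\bigr),$$
where the indexed union has at most $W-1$ distinct terms. Hence
$$|\Delta_i(\sigma)|\le K+(W-1)KW^{R-i-1}\le KW^{R-i}.$$
This proves (4) for $i$.

Assertion (b) is (4) with $i=1$ and $\sigma=\emptyset$. For (a), let $\rho\subseteq V_1\cup\dots\cup V_{l-1}$ and $y\in\phi_l(\rho)\cap V_i$, where $i<l$. Put $\sigma=\rho\cap D_i$ and $\tau=\rho\cap V_i$. Then $y\in\Delta_{i+1}(\sigma\cup\tau)$. Since $V_i$ is free for (5), we get $y\in\tau\subseteq\rho$. ∎

## 5. Proof of Proposition 10

Fix a good $Z$ and an infinite $X\le_TZ$. By Lemma 8 and the hypothesis, there is a countable Turing ideal $\mathcal M\ni Z$ of good sets that satisfies weak König's lemma and is closed under the problems in Comp$(1),\dots,$ Comp$(m)$. Applying these problems successively, and removing the finite set $\phi(\emptyset)$, gives:

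> **(N)** Every constraint in $\mathcal M$ on an infinite set in $\mathcal M$ has an infinite narrow set in $\mathcal M$.

### 5.1. Reservoirs and tasks

We choose infinite sets $X=X_0\supseteq X_1\supseteq\cdots$ in $\mathcal M$. List all triples $(F,\Phi,a)$, where $F\subseteq X$ is finite, $\Phi$ is a functional and $a\in\omega$. At step $j$, consider the $j$th triple. Let $X_j^*$ consist of the elements of $X_j$ above $F\cup\{j\}$. If some infinite $Y\subseteq X_j^*$ in $\mathcal M$ has no finite subset $E$ with $\Phi^{F\cup E}(a){\downarrow}$, let $X_{j+1}$ be such a $Y$. Otherwise let $X_{j+1}=X_j^*$.

Call $F$ *dead for $\Phi$* if there are $a$ and $j$ such that $F<X_j$ and $\Phi^{F\cup E}(a){\uparrow}$ for all finite $E\subseteq X_j$. The construction ensures:

> **(D)** If $F$ is not dead for $\Phi$, then for each $a$ and all sufficiently large $j$, every infinite $Y\subseteq X_j$ in $\mathcal M$ has a finite subset $E$ with $\Phi^{F\cup E}(a){\downarrow}$.

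A *task* is a triple $(F,\Phi,B)$, where $F\subseteq X$ is finite, $\Phi$ is a functional, and $B$ is a pattern with at least two points. A finite $U\subseteq X$ with $F<U$

- *wins* the task if $\Phi^{F\cup E}$ fits $B$ for some $E\subseteq U$;
- *solves* the task if it wins it, or if $F\cup E$ is dead for $\Phi$ for some $E\subseteq U$.

Winning is $Z$-decidable.

### 5.2. Solving finitely many tasks at once

**Lemma 12.** *Let $\Theta$ be a finite set of tasks, let $j\in\omega$, and let $\mathbf c$ be any $K$-constraint on $X$, not necessarily in $\mathcal M$. Then some finite $\mathbf c$-admissible $U\subseteq X_j$ solves every task in $\Theta$.*

*Proof.* Suppose not. Then $\Theta\ne\emptyset$. Increasing $j$, we may assume that $D=X_j$ lies above the first component of every task in $\Theta$.

**Step 1: choosing a pattern.** Let $B_0$ be a pattern which, for each pattern $B$ occurring in $\Theta$, contains a copy of $B$ followed by at least one more point. All one-point patterns are isomorphic. So Lemma 5 gives a pattern $B_1$ such that every $|\Theta|$-coloring of its points is constant on a copy of $B_0$.

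Apply Lemma 5 again, to $B_1$ with $2^{K2^m}$ colors, obtaining a pattern $C$ on $\{1,\dots,R\}$. Let $M$ be the function given by Lemma 11 for $K$ and $R$.

**Step 2: a total function in $\mathcal M$.** Let $\mathbf g$ be a $K$-constraint on $D\cap[0,a)$. Call a finite $V\subseteq D\cap[a,\infty)$ *$(a,\mathbf g)$-productive* if, for every $\mathbf g$-admissible $U\subseteq D\cap[0,a)$, there is a task $(F,\Phi,B)\in\Theta$ such that

- **(P1)** $U$ does not win this task;
- **(P2)** for every $E\subseteq U$ there is $E'\subseteq V$ with $\Phi^{F\cup E\cup E'}(a){\downarrow}$.

Productivity is $Z\oplus D$-decidable, uniformly in $a$, $\mathbf g$ and $V$.

*Claim. For each $a$ there are $\mathbf g$ and $b\ge\max(a,\min D)$ such that every $M(a)$-constraint on $D\cap[a,b]$ has a narrow $(a,\mathbf g)$-productive set.*

To prove the claim, let $\mathbf g$ be the restriction of $\mathbf c$ to $D\cap[0,a)$. By our supposition, each $\mathbf g$-admissible $U$ fails to solve some task $(F_U,\Phi_U,B_U)\in\Theta$. Thus $U$ does not win this task, and no set $F_U\cup E$ with $E\subseteq U$ is dead for $\Phi_U$.

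There are only finitely many pairs $(U,E)$. So by (D) there is $j'$ with $X_{j'}\subseteq D\cap[a,\infty)$ such that every infinite $Y\subseteq X_{j'}$ in $\mathcal M$ has an $(a,\mathbf g)$-productive finite subset.

Suppose that no $b$ works for this $\mathbf g$. Consider the $M(a)$-constraints on the sets $D\cap[a,b]$ that have no narrow productive set. Under restriction they form an infinite tree whose levels are finite and can be listed computably in $Z\oplus D$. By weak König's lemma, this tree has a path in $\mathcal M$.

The path gives a constraint $\mathbf d\in\mathcal M$ on $D\cap[a,\infty)$ with no finite narrow productive set. By (N), there is an infinite $\mathbf d$-narrow $Y\subseteq X_{j'}$ in $\mathcal M$. It has a productive finite subset, which is also narrow. This contradiction proves the claim.

Now search, computably in $Z\oplus D$, for the first pair $(\mathbf g,b)$ as in the claim, and call it $(\mathbf g_a,h(a))$. The constraints $\mathbf g_a$ need not agree with $\mathbf c$ or with one another. The function $h$ is total and belongs to $\mathcal M$, so it fits $C$. Fix a $C$-fan
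$$[a_1,h(a_1)]<\dots<[a_R,h(a_R)].$$

**Step 3: admissible unions.** Apply Lemma 11 with $(\chi_i,\phi_i)=\mathbf g_{a_i}$, taking for $\mathcal F_i$ the family of $(a_i,\mathbf g_{a_i})$-productive subsets of $D\cap[a_i,h(a_i)]$. This gives sets $V_1,\dots,V_R$.

Color each subset $\{i_1<\dots<i_p<l\}$ of $C$, where $1\le p\le m$, by the function
$$(t_1,\dots,t_p)\longmapsto\{\chi_l(\tau_1\cup\dots\cup\tau_p):\tau_k\in[V_{i_k}]^{t_k}\}, \tag{6}$$
defined on the positive tuples with sum at most $m$. There are fewer than $2^m$ such tuples, so $2^{K2^m}$ colors suffice for each $p$. Color all other subsets $0$. By the choice of $C$, there is a copy $Q\subseteq C$ of $B_1$ within which (6) depends only on the isomorphism type of $\{i_1,\dots,i_p,l\}$.

For $l\in Q$, put
$$U_l=\bigcup\{V_i:i\in Q,\ i<l\}.$$
We check that $U_l$ is $\mathbf g_{a_l}$-admissible. It is $\phi_l$-free by Lemma 11(a).

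Let $1\le t\le m$. A $t$-element subset of $U_l$ meets certain blocks $V_{i_1},\dots,V_{i_p}$ in $t_1,\dots,t_p$ points, where $t_1+\dots+t_p=t$. Its $\chi_l$-color lies in the corresponding set in (6), which has at most $w_{t_1}\cdots w_{t_p}$ elements by Lemma 11(b). For fixed $(t_1,\dots,t_p)$, at most $N_{p+1}$ different such sets occur, by the choice of $Q$. By (2), $|\chi_l([U_l]^t)|\le L_t$, as required.

**Step 4: the contradiction.** For each $l\in Q$, productivity of $V_l$ gives a task $\theta_l\in\Theta$ satisfying (P1) and (P2) with $U=U_l$, $V=V_l$ and $a=a_l$. By the choice of $B_1$ and $B_0$, there are a task $\theta=(F,\Phi,B)$ and points $l_1<\dots<l_r<l_{r+1}$ of $Q$ such that every $\theta_{l_k}$ equals $\theta$ and $\{l_1,\dots,l_r\}$ is a copy of $B$.

Using (P2), choose $E_k\subseteq V_{l_k}$ successively for $k=1,\dots,r$ so that
$$\Phi^{F\cup E_1\cup\dots\cup E_k}(a_{l_k}){\downarrow}.$$
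This is possible because $E_1\cup\dots\cup E_{k-1}\subseteq U_{l_k}$. Every element of $F\cup E_1\cup\dots\cup E_k$ is at most $h(a_{l_k})$. By our convention on finite computations, so is the output.

Let $E=E_1\cup\dots\cup E_r$. These computations persist to $F\cup E$. The intervals $[a_{l_k},h(a_{l_k})]$ for $k\le r$ form a $B$-fan, so $\Phi^{F\cup E}$ fits $B$. Since $E\subseteq U_{l_{r+1}}$, the set $U_{l_{r+1}}$ wins $\theta$. This contradicts (P1) at $l_{r+1}$. ∎

### 5.3. Limits along finite blocks

Finitely many constraints can be combined into one, by taking the product of the colorings and the union of the set mappings. A set admissible for the combined constraint is admissible for each of them.

Lemma 12 therefore gives the finite intersection property needed for an ultrafilter $\mathcal U$ on the set of finite subsets of $X$ with the following properties. Here "almost all" means "$\mathcal U$-almost all".

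- **(U1)** For each $j$, almost all $U$ are contained in $X_j$. In particular, almost all $U$ lie above any given finite set.
- **(U2)** Each task is solved by almost all $U$.
- **(U3)** For each constraint on $X$, almost all $U$ are admissible.

We treat the two parts of Arb$(m)$ together. In case (i), put $\psi(\sigma)=\{g(\sigma)\}$ and $K=1$. In case (ii), let $K\ge1$ be a bound for the given $\psi$.

Define $\Psi$ on $[X]^{\le m}$ by downward recursion on size. For $|\sigma|=m$, let $\Psi(\sigma)=\psi(\sigma)$. For $|\sigma|<m$, put $y\in\Psi(\sigma)$ if and only if almost all $U$ contain a nonempty set $\tau>\sigma$ with
$$|\sigma\cup\tau|\le m\quad\text{and}\quad y\in\Psi(\sigma\cup\tau).$$

**Lemma 13.** *For every $\sigma\in[X]^{\le m}$ we have $|\Psi(\sigma)|\le Kw_{m+1-|\sigma|}$. In both cases of* Arb$(m)$, *the map $\Psi$ has a finite bound.*

*Proof.* We use induction on $d=m-|\sigma|$. The case $d=0$ is clear. Let $d\ge1$ and fix $u\in\omega$. Color each $\tau>\sigma$ with $1\le|\tau|\le d$ by $\Psi(\sigma\cup\tau)\cap[0,u)$, and color all other members of $[X]^{\le m}$ by $\emptyset$. This is a finite coloring.

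By (U1) and (U3), we can choose a single $U>\sigma$ that has at most $L_t$ colors on $[U]^t$ for each $t\le d$, and that contains a witness $\tau$ for each of the finitely many $y\in\Psi(\sigma)\cap[0,u)$. By the induction hypothesis and (3),
$$|\Psi(\sigma)\cap[0,u)|\le\sum_{t=1}^dL_t\cdot Kw_{d+1-t}=Kw_{d+1}.$$
Since $u$ was arbitrary, the first assertion follows.

The second assertion is immediate if $w_{m+1}<\omega$. Otherwise we are in case (ii), with $\psi(\sigma)>\{\min\sigma\}$ for all $\sigma$. Downward induction gives $\Psi(\sigma)>\{\min\sigma\}$ for all nonempty $\sigma$. For each $y$, almost all $U$ lie above $y$, so $\Psi(\emptyset)=\emptyset$. All other values of $\Psi$ have size at most $Kw_m<\omega$. ∎

Let $F\subseteq X$ be finite and $u\in\omega$. There are only finitely many pairs $(\sigma,y)$ with $\sigma\in[F]^{\le m}$, $y<u$ and $y\notin\Psi(\sigma)$. Since $\mathcal U$ is an ultrafilter, almost all $U$ therefore satisfy $F<U$ and
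$$\Psi(\sigma\cup\tau)\cap[0,u)\subseteq\Psi(\sigma)\quad\text{for all }\sigma\subseteq F,\ \tau\subseteq U\text{ with }|\sigma\cup\tau|\le m. \tag{7}$$

Call a finite $F\subseteq X$ *safe* if

- in case (i), $\Psi(\sigma)\subseteq\Psi(\emptyset)$ for all $\sigma\in[F]^{\le m}$;
- in case (ii), $F$ is $\Psi$-free.

The empty set is safe, and subsets of safe sets are safe.

**Lemma 14.** *If $F$ is safe, then $F\cup U$ is safe for almost all $U$.*

*Proof.* In case (i), apply (7) with $u$ above all the colors of $g$.

In case (ii), apply (7) with $u$ above $F$. By Lemma 13 and (U3), almost all $U$ are also free for the set mapping
$$\tau\longmapsto X\cap\bigcup\{\Psi(\sigma\cup\tau):\sigma\subseteq F,\ |\sigma\cup\tau|\le m\}.$$
Take such a $U$, and let $y\in\Psi(\sigma\cup\tau)$ with $\sigma\subseteq F$ and $\tau\subseteq U$. If $y\in U$, then $y\in\tau$ by freeness. If $y\in F$, then $y\in\Psi(\sigma)$ by (7), so $y\in\sigma$ because $F$ is safe. ∎

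### 5.4. The solution

List as $(\Phi_e,B_e)$ all pairs of a functional and a pattern with at least two points. We construct safe sets $F_e$ and indices $j_e$, starting with $F_0=\emptyset$ and $j_0=0$.

By (U1), (U2) and Lemma 14, choose $U\subseteq X_{j_e}$ that solves $(F_e,\Phi_e,B_e)$ and is such that $F_e\cup U$ is safe. Let $E\subseteq U$ witness that the task is solved, and put $F_{e+1}=F_e\cup E$. Choose $j_{e+1}\ge j_e$. If $F_{e+1}$ is dead for $\Phi_e$, take $j_{e+1}$ large enough to witness this.

Let $G=\bigcup_eF_e$. Each $F_e$ is an initial segment of $G$, and $G\setminus F_e\subseteq X_{j_e}$.

*The set $G$ is infinite.* No finite set is dead for the functional that always outputs $0$. So whenever $\Phi_e$ is this functional, $\Phi_e^{F_{e+1}}$ fits $B_e$. This forces $\max F_{e+1}\ge|B_e|-1$, and $|B_e|$ can be arbitrarily large.

*The set $Z\oplus G$ is good.* If $\Phi_e^{Z\oplus G}$ is total, then $F_{e+1}$ is not dead for $\Phi_e$, by the choice of $j_{e+1}$. Hence $\Phi_e^{F_{e+1}}$ fits $B_e$, and so does $\Phi_e^{Z\oplus G}$.

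*The set $G$ is a solution.* All its finite subsets are safe. In case (i), this gives $g([G]^m)\subseteq\Psi(\emptyset)$, which has at most $w_{m+1}$ elements by Lemma 13. In case (ii), it gives that $G$ is $\psi$-free.

This proves Proposition 10. ∎

## 6. Proofs of the main results

**Proof of Theorem 1.** Start from Arb$(0)$ and alternate Lemma 9 with Proposition 10. Since $(w_t)$ is nondecreasing, this proves Comp$(t)$ and Arb$(t)$ for every $t\ge1$ with $w_t<\omega$. For these $t$, the principles $\mathsf{RT}^t_{<\infty,w_t}$ and $\mathsf{FS}^t$ preserve goodness by Comp$(t)$, and each $\mathsf{RRT}^{t+1}_k$ does so by Lemma 9. By Lemmas 6 and 8, there is a Turing ideal of good sets satisfying all these principles together with $\mathsf{WKL}_0+\mathsf{COH}$. This proves part 1.

Let $2\le k\le w_t$, where $k=\omega$ is allowed. Compose $\operatorname{tp}$ with a computable map from the types of size $t$ onto $k$. The result is a stable computable coloring $[\omega]^t\to k$. By Lemma 7, it takes every color on every infinite set of the model. This proves part 2, and the first assertion of part 3.

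For the rest of part 3, recall that $\mathsf{FS}^t$ implies $\mathsf{TS}^t$ [2], and that $\mathsf{RRT}^{t+1}_2$ implies $\mathsf{TS}^t$ [13]. We include the short arguments. Let $f:[\omega]^t\to\omega$.

If $H$ is free for $f$ and $y\in H$, then $H\setminus\{y\}$ omits the color $y$.

For the second implication, let $\sigma\in[\omega]^t$ and $y<\min\sigma$. Define $c(\{y\}\cup\sigma)$ to be the code of $\{x\}\cup\sigma$ if $f(\sigma)=\langle x,y\rangle$ for some $x<y$, and the code of $\{y\}\cup\sigma$ otherwise. Then $c$ uses each color at most twice. If $c$ is injective on $[H]^{t+1}$ and $x<y$ are in $H$, then $f$ omits the color $\langle x,y\rangle$ on $H\setminus[0,y]$. ∎

**Proof of Corollary 2.** Take $q_n=k-S_n+1$, and $q_t=1$ for $t\ne n$. Then $N_p=1$ for $p<n$, and $N_n=q_n$. So $w_t=S_t$ for $t<n$, and $w_n=S_n+q_n-1=k$. All the $w_t$ are finite, and $w_2=1$ if $n\ge3$. Apply Theorem 1. ∎

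**Proof of Corollary 3.** Take $q_{n+1}=\omega$, and $q_t=1$ otherwise. Then $w_n=S_n$ and $w_{n+1}=\omega$. Apply Theorem 1. The one step of the three hierarchies not covered by this, $\mathsf{RRT}^1_2\nvdash\mathsf{RRT}^2_2$, is known from [5]. ∎

**Proof of Corollary 4.** Take $q_2=2$, and $q_t=1$ for $t>2$. Then $w_2=2$ and all the $w_t$ are finite. So the model constructed above satisfies $\mathsf{WKL}_0+\mathsf{COH}+\mathsf{FS}+\mathsf{TS}^2_3$.

Let $f(x,y)\in\{0,1\}$ be the color of the two-point pattern in $\operatorname{tp}(\{x,y\})$. This coloring is computable and stable. For $x<y$, direct the edge from $x$ to $y$ if $f(x,y)=1$, and from $y$ to $x$ otherwise.

On a set of type $(B;T_1,\dots,T_p)$ with all $T_k$ of size $1$, the coloring $f$ is a copy of the pair coloring of $B$. By Lemma 7, every infinite set in the model therefore contains $x<y<z$ with $f(x,y)=f(y,z)=1$ and $f(x,z)=0$. These three points form a cycle. So this stable tournament has no infinite transitive subtournament in the model. ∎

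**What remains open.** For $n\ge4$, our results do not decide whether $\mathsf{TS}^n_{k+1}$ implies $\mathsf{TS}^n_k$ in the finite range $C_{n-1}<k<S_n$. Also, $\mathsf{TS}^n$ and $\mathsf{FS}^n$ hold or fail together in all our models, so we do not separate them.
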